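\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\RR{{\mathcal R}}
\newcommand\U{{\mathcal U}}
\newcommand\g{{\mathfrak g}}
\newcommand\Clg{\operatorname{Cl}({\mathfrak g})}
\newcommand\add{{\widetilde{\operatorname{ad}}}}
\newcommand\C{{\mathbb C}}
\newcommand\Sp{{\mathbb S}}
\newcommand\T{{\mathbb T}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Invariance of the Dirac class]
{A short proof of the invariance of the Dirac class under $q$-deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


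\begin{abstract}
Neshveyev and Tuset proved that Nagy's KK-equivalence between $C(G_q)$ and $C(G)$ matches the K-homology classes of the quantum and the classical Dirac operators. We give a short proof, valid for all simply connected semisimple compact Lie groups $G$ and all $q>0$. The main step is an induction on weights which shows that a unitary Drinfeld twist is determined by its values on the singular vectors of highest and next to highest weight. A suitably normalized twist is then continuous in $q$ by compactness.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple compact Lie group. In~\cite{NT1} Neshveyev and Tuset obtained a Dirac operator $D_q$ on the quantum group $G_q$ by conjugating the classical one by a unitary Drinfeld twist. In~\cite{NT4} they showed that the operators $D_q$, with $q$ in a compact interval, form a Kasparov module. They deduced that Nagy's KK-equivalence~\cite{Na} between $C(G_q)$ and $C(G_{q'})$ carries $[D_{q'}]$ to $[D_q]$. The purpose of this note is to prove both statements by elementary means.

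The difficulty is that the twists are produced for one $q$ at a time, and not explicitly. The proof in~\cite{NT4} selects a continuous family of them by an infinite sequence of applications of Gleason's theorem on principal bundles. Both this argument and the shortcut indicated in the introduction to~\cite{NT4} rest on the main theorem of~\cite{NT3}, according to which a twist is unique up to a central coboundary. That theorem is proved by letting a $2$-cocycle act on the Kazhdan--Lusztig comonoid, a topological module representing the forgetful functor. Its later extension~\cite{NT5} uses the same method, while the alternative proofs in~\cite{DEN,EN} go type by type and, for the exceptional groups, leave out finitely many values of $q$. Whether a direct verification is possible beyond $SU(2)$ was left open in~\cite[Section~2]{NT3}. We give one in Proposition~\ref{prigid}. This is the new ingredient, and with it we need neither the comonoid nor a selection theorem.

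Apart from standard facts about representations and Dirac operators, we quote three results. The existence of twists~\cite{KL,NT2} and Nagy's theorem are needed to define the objects in the statement. Coamenability of $G_q$~\cite{Ba} is needed only to see that the algebras $C(G_q)$ form a continuous field.

\smallskip

There are three sections. In Section~\ref{sfield} we obtain the continuous field from a semicontinuity argument. In Section~\ref{stwist} we show that for every $q$ there is exactly one normalized twist, and conclude that it is continuous in $q$. In Section~\ref{sdirac} we bound the commutators with $D_q$ by an integral formula and prove the main result, Theorem~\ref{tmain} and Corollary~\ref{cmain}.

\section{The field of function algebras}\label{sfield}

Let $\g$ be the complexified Lie algebra of $G$, with simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\varpi_i$, weight lattice $P$ and set of dominant weights $P_+$. The invariant form is normalized by $(\alpha_i,\alpha_j)=d_ia_{ij}$, where the coprime positive integers $d_i$ symmetrize the Cartan matrix. For $q>0$ put $q_i=q^{d_i}$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, $[n]_1=n$. The generators $E_i$, $F_i$, $K_i=q_i^{h_i}$ of the Hopf $*$-algebra $U_q\g$ satisfy
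\begin{gather*}
[E_i,F_j]=\delta_{ij}[h_i]_{q_i},\qquad F_i^*=K_i^{-1}E_i,\\
\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Dhat_q(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\end{gather*}
and the elements $h_i$ are primitive and self-adjoint. We attach an index $q$ when necessary, and usually drop it for $q=1$.

By a module we mean a finite dimensional $*$-representation of $U_q\g$ with weights in $P$. The simple modules $V^q_\lambda$, $\lambda\in P_+$, have the same characters as for $q=1$. Put
$$
\U(G_q)=\prod_\lambda B(V_\lambda^q),\qquad
\U(G_q\times G_q)=\prod_{\lambda,\nu}B(V^q_\lambda\otimes V^q_\nu),
$$
both with the product topology, and let $\pi_\lambda$ be the projection onto $B(V^q_\lambda)$. The matrix coefficients of modules form a Hopf $*$-algebra $\C[G_q]\subset\U(G_q)^*$ with enveloping C$^*$-algebra $C(G_q)$.

All isomorphisms $\U(G_q)\to\U(G)$ below are $*$-isomorphisms mapping $B(V^q_\lambda)$ onto $B(V_\lambda)$ for every $\lambda$. As in~\cite{NT4}, a family $(\varphi^q)_{q>0}$ of them is called continuous if the images of $E^q_i$, $F_i^q$ and $h_i^q$ are continuous in $q$. We first recall from~\cite[Lemma~1.1]{NT4} why such families exist.

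\begin{lemma}\label{liso}
There is a continuous family of isomorphisms such that $\varphi^1=\iota$ and $\varphi^q(h^q_i)=h_i$ for all $q$ and $i$.
\end{lemma}

\begin{proof}
Let $\xi^q_\lambda\in V^q_\lambda$ be a unit highest weight vector. For a word $J=j_1\dots j_k$ put $e^q_J=F_{j_1}\cdots F_{j_k}\xi^q_\lambda$. Moving the operators $F_j^*=K_j^{-1}E_j$ to the right, we see that the scalar products of these vectors are continuous in $q$. Those of weight $\mu$ span the weight space $V^q_\lambda(\mu)$, which has constant dimension. So a basis chosen among them at one value of $q$ remains a basis nearby, and the other vectors $e^q_J$ have continuous coordinates in it. Thus $(V^q_\lambda(\mu))_q$ is a Hermitian vector bundle over $(0,\infty)$. Since $F_ie_J=e_{iJ}$, the operators $F_i$ and $E_i=K_iF_i^*$ are continuous bundle maps. Now take unitary trivializations $V^q_\lambda(\mu)\to V_\lambda(\mu)$ equal to the identity at $q=1$.
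\end{proof}

Given any continuous family $\varphi^q$, we use it to identify $\U(G_q)$ with $\U(G)$. Then $\C[G_q]$ becomes the fixed coalgebra $\C[G]=\bigoplus_\lambda\C[G]_\lambda$, where $\C[G]_\lambda=B(V_\lambda)^*$, with the product and involution
$$
(ab)(\omega)=(a\otimes b)\Dhat_q(\omega),\qquad a^*(\omega)=\overline{a(\hat S_q(\omega)^*)},
$$
where $\hat S_q$ is the antipode. For every $q$ the Haar state $h$ is the projection onto $\C[G]_0=\C1$. The matrix $u^\lambda\in B(V_\lambda)\otimes\C[G]$ of coefficients of $\pi_\lambda$ is unitary for every $q$.

\begin{lemma}\label{lcont}
For $\omega\in\U(G)$ the elements $\Dhat_q(\omega)$ and $\hat S_q(\omega)$ are continuous in $q$. So is $\psi^q(\omega)$, for any other continuous family of isomorphisms $\psi^q$.
\end{lemma}

\begin{proof}
Let $\theta_q$ be one of the maps $(\pi_\lambda\otimes\pi_\nu)\Dhat_q$, $\pi_\lambda\hat S_q$, $\pi_\lambda\psi^q$. It factors through a finite sum $B$ of blocks of $\U(G)$ which does not depend on $q$. Moreover, $\theta_q(m^q)$ is continuous for every monomial $m^q$ in $E^q_i,F^q_i,h^q_i$. Given $q_0$, by the density theorem there are monomials whose images form a basis of $B$ at $q_0$. They form a basis for $q$ near $q_0$ as well, and the image of $\omega$ has continuous coordinates in it.
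\end{proof}

Let $I\subset(0,\infty)$ be a compact interval and $\A$ the algebraic tensor product $C(I)\otimes\C[G]$, viewed as a space of sections $q\mapsto a(q)\in\C[G_q]$. By the lemma, $\A$ is a $*$-algebra under the pointwise operations, and it is the same for all continuous families $\varphi^q$.

\begin{proposition}\label{pfield}
For $a\in\A$ the function $q\mapsto\|a(q)\|_{C(G_q)}$ is continuous.
\end{proposition}

In~\cite[Theorem~1.2]{NT4} this is reduced to the case of $SU(2)$, using the classification of the irreducible representations of $C(G_q)$ and a theorem of Kirchberg and Wassermann. We compare the full and the reduced norms instead, in the manner of Rieffel~\cite{Ri} and Blanchard~\cite{Bl}.

\begin{proof}
The quantum group $G_q$ is coamenable~\cite{Ba}, that is, the GNS-representation of $C(G_q)$ defined by $h$ is faithful. Hence $\|a(q)\|^2$ is the supremum, over nonzero $b\in\C[G]$, of the continuous functions $h(b^*a(q)^*a(q)b)/h(b^*b)$. So it is lower semicontinuous.

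Next, fix $q_0$ and put $N(a)=\limsup_{q\to q_0}\|a(q)\|$. The entries of the matrices $u^\lambda$ form a basis of $\A$ over $C(I)$ and have norm at most $1$ in every fiber. Therefore $N$ is a finite C$^*$-seminorm on $\A$, and $N(a)=0$ if $a(q_0)=0$. It descends to a C$^*$-seminorm on $\C[G_{q_0}]$, whence $N(a)\le\|a(q_0)\|$.
\end{proof}

Thus $\A$ defines a continuous field with fibers $C(G_q)$, the one considered in~\cite{NT4}. Its algebra $C(G_I)$ of continuous sections is the completion of $\A$ in the supremum norm.

Nagy's theorem states that the evaluation maps $ev_q\colon C(G_I)\to C(G_q)$ are KK-equivalences. See~\cite{Na} for $SU(N)$, \cite[Section~6]{NT6} for general $G$, and the end of~\cite[Section~1]{NT4} for intervals not contained in $(0,1]$. Its only role here is to give a meaning to the elements
$$
\gamma_{q,q'}=[ev_q]^{-1}[ev_{q'}]\in KK(C(G_q),C(G_{q'})),\qquad q,q'\in I.
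$$

\section{Normalized Drinfeld twists}\label{stwist}

In this section we identify $\U(G_q)$ with $\U(G)$ using the family from Lemma~\ref{liso}. The weight spaces of $V_\lambda$, and a unit highest weight vector $\xi_\lambda$, are then the same for all~$q$.

A vector in a module $V$ is called singular if it is killed by all $E_i$. Let $V^+$ be the space of such vectors. If $\lambda(h_i)\ge1$, then the weight $\lambda+\varpi_i-\alpha_i$ has multiplicity two in $V_\lambda\otimes V_{\varpi_i}$, and the singular vectors of this weight are the multiples of
$$
\zeta^q_{i,\lambda}=F_i\xi_\lambda\otimes\xi_{\varpi_i}
-q_i^{-\lambda(h_i)}[\lambda(h_i)]_{q_i}\,\xi_\lambda\otimes F_i\xi_{\varpi_i}.
$$
Put $\zeta^q_i=\zeta^q_{i,\varpi_i}/\|\zeta^q_{i,\varpi_i}\|$. This vector is continuous in $q$.

\begin{proposition}\label{prigid}
Let $\E\in\U(G\times G)$ be a unitary which commutes with the image of $\Dhat_q$ and satisfies
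\begin{equation}\label{ecocycle}
(\E\otimes1)(\Dhat_q\otimes\iota)(\E)=(1\otimes\E)(\iota\otimes\Dhat_q)(\E).
\end{equation}
If $\E$ fixes all the vectors $\xi_\lambda\otimes\xi_\nu$ and $\zeta^q_i$, then $\E=1$.
\end{proposition}

The statement is due to Neshveyev and Tuset, see \cite[Corollary~4.4]{NT3} and \cite[Proposition~3]{NT5}. The morphisms $\tau$ used below appear there too and go back to~\cite{KL}. The fact that a singular vector in $V\otimes V_\lambda$ is determined by its coefficient at $\xi_\lambda$ is classical, cf.~\cite{PRV}.

\begin{proof}
Denote the element \eqref{ecocycle} by $\Omega$. For a vector $\xi$ we write $\xi^*$ for the functional $(\cdot,\xi)$.

Every singular weight vector is the image of some $\xi_\lambda$ under a morphism, so $\E$ fixes the tensor product of any two singular vectors. The left side of \eqref{ecocycle} therefore gives $\Omega(\eta\otimes\xi_\nu)=\E\eta\otimes\xi_\nu$ for $\eta\in(V_\mu\otimes V_\lambda)^+$. Suppose $\tau\colon V_\kappa\to V_\lambda\otimes V_\nu$ is a morphism such that $\E$ fixes $\tau\xi_\kappa$. Then $\E\tau=\tau$, hence $\tau^*\E=\tau^*$, and the right side of \eqref{ecocycle} gives $(1\otimes\tau^*)\Omega=\E(1\otimes\tau^*)$. It follows that the map
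$$
R_\tau\colon(V_\mu\otimes V_\lambda)^+\to(V_\mu\otimes V_\kappa)^+,\qquad
R_\tau\eta=(1\otimes\tau^*)(\eta\otimes\xi_\nu),
$$
commutes with $\E$. Exchanging the roles of the two sides, we get the same for
$$
L_\tau\colon(V_\nu\otimes V_\mu)^+\to(V_\kappa\otimes V_\mu)^+,\qquad
L_\tau\eta=(\tau^*\otimes1)(\xi_\lambda\otimes\eta).
$$

Let $\lambda(h_i)\ge1$, and let $\tau\colon V_\lambda\to V_{\lambda-\varpi_i}\otimes V_{\varpi_i}$ map $\xi_\lambda$ to $\xi_{\lambda-\varpi_i}\otimes\xi_{\varpi_i}$. The singular vector $L_\tau\zeta^q_{i,\varpi_i}$ has weight $\lambda+\varpi_i-\alpha_i$, and its coefficient at $\xi_\lambda\otimes F_i\xi_{\varpi_i}$ is $-q_i^{-1}$. So it is a nonzero multiple of $\zeta^q_{i,\lambda}$. Hence $\E$ fixes every $\zeta^q_{i,\lambda}$.

\smallskip

Singular vectors generate any module. It therefore suffices to show that $\E$ fixes every $\eta\in(V_\mu\otimes V_\lambda)^+$ of weight $\mu+\lambda-\beta$, where $\beta$ is a sum of $n$ simple roots. We use induction on $n$, for all $\lambda$ simultaneously. The case $n=0$ holds by assumption. Let $n\ge1$ and $\delta=\E\eta-\eta$. We claim that
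\begin{equation}\label{evanish}
(1\otimes(F_i\xi_\lambda)^*)\delta=0\quad\text{for all }i.
\end{equation}
If $\lambda(h_i)=0$, then $F_i\xi_\lambda=0$. Otherwise put $\kappa=\lambda+\varpi_i-\alpha_i$ and let $\tau\colon V_\kappa\to V_\lambda\otimes V_{\varpi_i}$ map $\xi_\kappa$ to $\zeta^q_{i,\lambda}$. The vector $R_\tau\eta$ has weight $\mu+\kappa-(\beta-\alpha_i)$, so either it is zero or the inductive assumption applies to it. In both cases $R_\tau\delta=(\E-1)R_\tau\eta=0$. The claim follows, as
$$
(1\otimes\xi_\kappa^*)R_\tau\delta
=(1\otimes(\zeta^q_{i,\lambda})^*)(\delta\otimes\xi_{\varpi_i})
=(1\otimes(F_i\xi_\lambda)^*)\delta.
$$

Since $\delta$ is singular, for every linear functional $\ell$ on $V_\lambda$ we have
\begin{equation}\label{esing}
(1\otimes\ell E_i)\delta=-K_i^{-1}E_i(1\otimes\ell)\delta.
\end{equation}
Now $(F_i\xi_\lambda)^*=q_i^{-\lambda(h_i)}\xi_\lambda^*E_i$, so by \eqref{evanish} and \eqref{esing} the vector $(1\otimes\xi_\lambda^*)\delta\in V_\mu$ is singular. Its weight is $\mu-\beta\ne\mu$, hence it is zero. By \eqref{esing} again, $(1\otimes\xi_\lambda^*E_{i_1}\cdots E_{i_k})\delta=0$ for all $i_1,\dots,i_k$. The functionals $\xi_\lambda^*E_{i_1}\cdots E_{i_k}$ span $V_\lambda^*$, so $\delta=0$.
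\end{proof}

We next recall the definition of a twist. For skew-adjoint matrices $A$ and $B$ the equation
\begin{equation}\label{eKZ}
g'(x)=\Big(\frac Ax+\frac B{x-1}\Big)g(x),\qquad 0<x<1,
\end{equation}
has unique solutions $g_0$ and $g_1$ such that $g_0(x)-x^A\to0$ as $x\to0$ and $g_1(x)-(1-x)^B\to0$ as $x\to1$. They are unitary and, for fixed $x$, continuous in $(A,B)$. Indeed, $x^{-A}g_0$ is the solution with initial value $1$ of a linear equation whose coefficient $x^{-A}Bx^A/(x-1)$ is skew-adjoint and of norm $\|B\|/(1-x)$, and similarly for~$g_1$. The constant unitary $\Phi_{KZ}(A,B)=g_1^*g_0$ is therefore continuous in $(A,B)$. It fixes every common eigenvector of $A$ and $B$, since on such a vector both solutions act as $x^A(1-x)^B$.

Let $\{x_k\}_k$ be a basis of the real Lie algebra of $G$ with $(x_k,x_l)=-\delta_{kl}$. Put $t=-\sum_kx_k\otimes x_k$, $\hbar=(\log q)/\pi i$ and $\Phi^q=\Phi_{KZ}(\hbar t_{12},\hbar t_{23})$, and let $\RR_q$ be the universal $R$-matrix. For $\F\in\U(G\times G)$ write
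$$
U_\F=(\F\otimes1)(\Dhat\otimes\iota)(\F),\qquad W_\F=(1\otimes\F)(\iota\otimes\Dhat)(\F).
$$
A unitary $\F$ is a Drinfeld twist for an isomorphism $\psi\colon\U(G_q)\to\U(G)$ if
\begin{itemize}
\item[(i)] $(\psi\otimes\psi)\Dhat_q=\F\Dhat\psi(\cdot)\F^*$;
\item[(ii)] $(\hat\eps\otimes\iota)(\F)=(\iota\otimes\hat\eps)(\F)=1$;
\item[(iii)] $(\psi\otimes\psi)(\RR_q)=\F_{21}q^t\F^*$;
\item[(iv)] $U_\F=W_\F\Phi^q$.
\end{itemize}
Such a pair $(\psi,\F)$ exists for every $q>0$. This is the unitary form~\cite{NT1,NT2} of the theorem of Kazhdan and Lusztig~\cite{KL}. As $t$ and $\Phi^q$ are $G$-invariant, the group of unitaries $w\in\U(G)$ with $\hat\eps(w)=1$ acts on these pairs by the gauge transformations
$$
(\psi,\F)\mapsto\big(w\psi(\cdot)w^*,\,(w\otimes w)\F\Dhat(w)^*\big).
$$
We fix the gauge by the condition used for cocycles in~\cite[Section~2]{NT3}:
\begin{itemize}
\item[(v)] $\F(\xi_\lambda\otimes\xi_\nu)=\xi_\lambda\otimes\xi_\nu$ and $\F\zeta^1_i=\zeta_i^q$ for all $\lambda$, $\nu$ and $i$.
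\end{itemize}

\begin{theorem}\label{ttwist}
For every $q>0$ there is a unique unitary Drinfeld twist $\F^q$ for $\varphi^q$ satisfying {\rm(v)}, and every pair $(\psi,\F)$ as above is gauge equivalent to $(\varphi^q,\F^q)$. The map $q\mapsto\F^q$ is continuous and $\F^1=1$.
\end{theorem}

\begin{proof}
Take any pair $(\psi,\F)$. Automorphisms of matrix algebras are inner, so after a gauge transformation $\psi=\varphi^q$, and (i) reads $\Dhat_q=\F\Dhat(\cdot)\F^*$. Then $\F$ preserves weights and maps each isotypic component for $\Dhat$ onto the corresponding one for $\Dhat_q$. Hence
$$
\F(\xi_\lambda\otimes\xi_\nu)=f(\lambda,\nu)\,\xi_\lambda\otimes\xi_\nu,\qquad
\F\zeta_i^1=z_i\zeta_i^q
$$
for some $f(\lambda,\nu),z_i\in\T$. Both $\RR_q$ and $q^t$ multiply $\xi_\lambda\otimes\xi_\nu$ by $q^{(\lambda,\nu)}$, and $\Phi^q$ fixes $\xi_\lambda\otimes\xi_\nu\otimes\xi_\kappa$. So by (ii)--(iv) the product $(z,\lambda)(z',\nu)=(zz'f(\lambda,\nu),\lambda+\nu)$ makes $\T\times P_+$ a commutative monoid. As $P_+$ is a free commutative monoid, there is a homomorphic section $\lambda\mapsto(c_\lambda,\lambda)$. The gauge transformation by the central unitary $(c_\lambda)_\lambda$ replaces $f(\lambda,\nu)$ by $c_\lambda c_\nu f(\lambda,\nu)\bar c_{\lambda+\nu}=1$. Next choose a character $\chi\colon P\to\T$ with $\chi(\alpha_i)=\bar z_i$. The transformation by $(\chi(\lambda))_\lambda$ does not change $f$ and multiplies $z_i$ by $\chi(\alpha_i)$. This achieves (v).

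\smallskip

Suppose two unitaries $\F$ and $\F'$ satisfy (i), (iv) and (v) for $\varphi^q$, and put $\E=\F'\F^*$. By (i), $\E$ commutes with the image of $\Dhat_q$, and the two sides of \eqref{ecocycle} are $U_{\F'}U_\F^*$ and $W_{\F'}W_\F^*$. These are equal by (iv). By (v) and Proposition~\ref{prigid}, $\E=1$. Thus $\F^q$ is characterized by (i), (iv) and (v) alone. In particular, $\F^1=1$.

\smallskip

These three conditions define a closed set of pairs $(q,\F)$, since $\Dhat_q(\omega)$, $\Phi^q$ and $\zeta^q_i$ are continuous in $q$. So the map $q\mapsto\F^q$ has closed graph. It takes values in the unitary group of $\U(G\times G)$, which is compact, and hence it is continuous.
\end{proof}

\section{The homotopy of Dirac operators}\label{sdirac}

Let $\gamma\colon\g\to\Clg$ be the embedding into the Clifford algebra, with $\gamma(x_k)^2=-1$, and let $\Sp$ be an irreducible $*$-representation of $\Clg$. If $\dim G$ is even, $\Sp$ is graded by chirality. The Lie algebra acts on $\Sp$ by the even operators $\add(x)=\frac14\sum_k\gamma(x_k)\gamma([x,x_k])$, and we let $\U(G)$ act on $\Sp$ accordingly. The classical Dirac operator is $D=(\partial\otimes\iota)(\D)$, where $\partial(\omega)=(\iota\otimes\omega)\Delta$ is the right regular representation on $\C[G]$ and
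$$
\D=\sum_k\Big(x_k\otimes\gamma(x_k)+\frac12\otimes\gamma(x_k)\add(x_k)\Big)\in\U(G)\otimes B(\Sp).
$$
The element $\D$ is self-adjoint and commutes with the diagonal action of $G$. The module $\Sp$ is a multiple of $V_\rho$, where $\rho=\sum_i\varpi_i$, see~\cite{Ko}. So the Casimir element $C=-\sum_kx_k^2$ is a scalar on $\Sp$, and $\D$ also commutes with $t=\frac12(\Dhat(C)-C\otimes1-1\otimes C)$.

Let $L^2(G_q)$ be the completion of $\C[G_q]$ in the norm $h(a^*a)^{1/2}$. By the Peter--Weyl theory the subspaces $\C[G]_\nu$ are mutually orthogonal in $L^2(G_q)$, and on $\C[G]_\nu$ the representation $\partial$ is unitarily equivalent to a multiple of $\pi_\nu$. The Dirac operator of~\cite{NT1} associated with a pair $(\psi,\F)$ is the closure in $L^2(G_q)\otimes\Sp$ of
$$
D_q=(\partial\otimes\iota)(\D_q),\qquad\text{where}\quad\D_q=(\psi^{-1}\otimes\iota)(\F\D\F^*).
$$
A gauge transformation by $w$ conjugates $D_q$ by the even unitary $1\otimes w$, which commutes with $C(G_q)$. So, by Theorem~\ref{ttwist}, all pairs give unitarily equivalent spectral triples.

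From now on $\varphi^q$ is any continuous family of isomorphisms, used to identify $\U(G_q)$ with $\U(G)$, and $\F^q$ is any continuous family of unitary Drinfeld twists for $\varphi^q$. Such data exist by Theorem~\ref{ttwist}. Thus $\D_q=\F^q\D{\F^q}^*$.

\begin{lemma}\label{lcomm}
For all $q>0$ and $\lambda\in P_+$ we have, on $V_\lambda\otimes\C[G_q]\otimes\Sp$,
$$
\big\|[1\otimes D_q,u^\lambda\otimes1]\big\|\le\Big\|\sum_k\pi_\lambda(x_k)\otimes\gamma(x_k)\Big\|.
$$
\end{lemma}

With a larger constant this follows from \cite[Propositions~3.1 and~3.6]{NT1}. The reduction to the associator and the idea of using equation \eqref{eKZ} are taken from there.

\begin{proof}
By the definition of the product in $\C[G_q]$,
$$
(1\otimes\partial(\omega))u^\lambda=u^\lambda(\pi_\lambda\otimes\partial)\Dhat_q(\omega).
$$
As $u^\lambda$ is unitary, it suffices to estimate $(\Dhat_q\otimes\iota)(\D_q)-1\otimes\D_q$ on each of the finite dimensional spaces $V_\lambda\otimes V_\nu\otimes\Sp$. On such a space put
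$$
X=\sum_kx_k\otimes1\otimes\gamma(x_k),\qquad Y=1\otimes\D,\qquad A=\hbar t_{12},\qquad B=\hbar t_{23},
$$
and write $U$, $W$, $\Phi$ for $U_{\F^q}$, $W_{\F^q}$, $\Phi^q$. We have $(\Dhat\otimes\iota)(\D)=X+Y$. Hence (i), (iv) and the invariance of $\D$ give
$$
(\Dhat_q\otimes\iota)(\D_q)-1\otimes\D_q=U(X+Y)U^*-WYW^*=U(X+Y-\Phi^*Y\Phi)U^*.
$$

Observe that $[A,X+Y]=0$ since $t$ is invariant, $[B,Y]=0$ since $\D$ commutes with $t$, and $[A+B,X]=0$ since $\sum_kx_k\otimes\gamma(x_k)$ is invariant. Therefore $Z(x)=(1-x)X+Y$ satisfies
$$
\Big[\frac Ax+\frac B{x-1},Z(x)\Big]=-[A,X]-[B,X]=0,
$$
and \eqref{eKZ} yields $(g_0^*Zg_0)'=-g_0^*Xg_0$. As $x\to0$, the operator $g_0^*Zg_0$ tends to $X+Y$, because the unitaries $x^A$ commute with $X+Y$. As $x\to1$, it tends to $\Phi^*Y\Phi$, because $g_0=g_1\Phi$ and the unitaries $(1-x)^B$ commute with $Y$. Hence
$$
X+Y-\Phi^*Y\Phi=\int_0^1g_0(x)^*Xg_0(x)\,dx,
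$$
and the norm of this integral is at most $\|X\|$.
\end{proof}

Let $L^2(G_I)$ be the completion of $\A$ with respect to the $C(I)$-valued inner product $\langle a,b\rangle(q)=h(a(q)^*b(q))$. This is a Hilbert $C(I)$-module with fibers $L^2(G_q)$, on which $C(G_I)$ acts by left multiplication. Since $\F^q$ is continuous, the operators $D_q$ together map $\A\otimes\Sp$ into itself. Denote by $D_I$ the closure of this symmetric operator.

\begin{theorem}\label{tmain}
For every compact interval $I\subset(0,\infty)$ the pair $(L^2(G_I)\otimes\Sp,D_I)$ is an unbounded Kasparov $(C(G_I),C(I))$-module in the sense of~\cite{BJ}. It is even if $\dim G$ is even, and odd otherwise.
\end{theorem}

\begin{proof}
The module $L^2(G_I)\otimes\Sp$ is the orthogonal sum of the finitely generated free modules $H_\nu=C(I)\otimes\C[G]_\nu\otimes\Sp$, and $D_I$ restricts to a bounded self-adjoint operator on each of them. So the operators $D_I\pm i$ have dense range, and $D_I$ is regular and self-adjoint.

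On every fiber of $H_\nu$ the self-adjoint operator $D_q$ is similar to the restriction of $D$ to $\C[G]_\nu\otimes\Sp$. Hence the norm of $(D_I\pm i)^{-1}$ on $H_\nu$ equals the norm of $(D\pm i)^{-1}$ on $\C[G]_\nu\otimes\Sp$. The latter tends to zero as $\nu\to\infty$, since the elliptic operator $D$ has compact resolvent. Therefore the resolvent of $D_I$ is a compact module operator.

For $a\in\A$ the commutator $[D_I,a\otimes1]$ is bounded on the $\A$-invariant core $\A\otimes\Sp$. This follows from Lemma~\ref{lcomm}, as $a$ is a $C(I)$-linear combination of entries of the matrices $u^\lambda$. The commutator is adjointable, with adjoint $-[D_I,a^*\otimes1]$. Finally, in the graded case $D_I$ is odd, because $\D$ is odd and $\U(G)$ acts on $\Sp$ by even operators.
\end{proof}

In~\cite{NT4} the operator is defined on all continuous sections $\xi$ for which $q\mapsto D_q\xi(q)$ is defined and continuous. That operator is a symmetric extension of $D_I$, so the two coincide.

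\begin{corollary}\label{cmain}
For all $q,q'>0$, and any choice of the isomorphisms and twists defining $D_q$ and $D_{q'}$, we have $\gamma_{q,q'}[D_{q'}]=[D_q]$ in $KK_{\dim G}(C(G_q),\C)$. In particular, $[D_q]=\gamma_{q,1}[D]$.
\end{corollary}

\begin{proof}
We have seen that the choices do not affect the classes. Take an interval $I$ containing $q$ and $q'$. The fiber at $p\in I$ of the Kasparov module in Theorem~\ref{tmain} represents $[ev_p][D_p]$. Hence $[ev_q][D_q]=[ev_{q'}][D_{q'}]$ by homotopy invariance, and it remains to multiply by $[ev_q]^{-1}$.
\end{proof}

\end{document}
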